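\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\BigOh}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}
\title{Poincar\'e functions at parabolic points and\\ the constant in the
Buff--Epstein inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The iterative residue $\rho$ of a rational function at a parabolic fixed point
with $N$ petals is studied when each immediate basin contains only one grand
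orbit of critical points. Answering a question of Bergweiler, Buff and Epstein
proved that $\Re\rho>N/\pi^2$ in this situation. We show that
$\Re\rho\geq(2\log2)N/\pi^2$ if $N\geq2$, and also if $N=1$ and the basin is
simply connected. The constant is best possible in both statements, and the
inequality can fail for a single multiply connected basin. Sharp constants are
also found under restrictions on the local degrees. They are approached by
rational functions with real Julia sets.
\end{abstract}

\section{Introduction}

\subsection{Historical remarks}

Let $f$ be a rational function of degree at least $2$ with a multiple fixed
point, which we place at the origin:
\begin{equation}\label{eq:germ}
f(z)=z+az^{N+1}+\BigOh(z^{N+2}),\qquad a\neq0,\quad N\geq1.
\end{equation}
Apart from $N$, this germ has one formal invariant, \'Ecalle's \emph{iterative
residue} \cite{Ecalle}
\begin{equation}\label{eq:resit}
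\rho=\rho(f)=\frac{N+1}2-\Res_{z=0}\frac1{z-f(z)}.
\end{equation}
There are $N$ immediate basins of attraction attached to the fixed point, and
by a theorem of P.~Fatou each of them contains a critical point
(cf.~\cite[\S10]{Milnor}).

For repelling fixed points, the inequalities of Pommerenke, Levin and Yoccoz
\cite{Hubbard,Levin,Pommerenke} restrict the multiplier in terms of the global
dynamics. In the parabolic case the corresponding restrictions concern
$\Re\rho$. W.~Bergweiler \cite{Bergweiler} bounded $\Re\rho$ from below by a
positive multiple of $N$ when every basin contains a single critical point.
X.~Buff and A.~L.~Epstein \cite{BE} approached the problem independently by
means of quadratic differentials. In answer to a question of Bergweiler they
proved that
\begin{equation}\label{eq:BE}
\Re\rho>\frac N{\pi^2}
\end{equation}
whenever the critical points in the immediate basins, however many there are,
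form only $N$ grand orbits. A small value of $\Re\rho$ therefore forces an
additional, dynamically independent critical point into the basins.

To our knowledge, \eqref{eq:BE} has not been improved since, and the best
constant in it has not been determined. This is the problem considered here.

\subsection{Assumptions}

Throughout, $B_1,\dots,B_N$ are the immediate basins of the fixed point
\eqref{eq:germ}. They are pairwise disjoint, and $f\colon B_j\to B_j$ is a
proper map. We write $f^n$ for the iterates of $f$, $\C_\infty$ for the Riemann
sphere, $\D$ for the unit disc and $\HH$ for the upper half-plane. Two points
$x,y$ lie in the same \emph{grand orbit} if $f^k(x)=f^\ell(y)$ for some
$k,\ell\geq0$.

Let $m\in\{2,3,\dots,\infty\}$. A basin $B_j$ is \emph{of type $m$} if
\begin{enumerate}
\item all critical points of $f$ in $B_j$ lie in one grand orbit, and
\item the local degree of every iterate $f^n$ at every point of $B_j$
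  divides $m$.
\end{enumerate}
For $m=\infty$ the second condition is void. Thus the hypothesis of
\eqref{eq:BE} says that all basins are of type $\infty$.

We call the fixed point \emph{exceptional} if $N=1$ and $\{0\}$ is a connected
component of $\C_\infty\setminus B_1$. This is impossible for a simply connected
basin. In particular it never happens for polynomials, or for rational functions
with connected Julia set.

\subsection{Abel and Poincar\'e equations}\label{sec:abel}

We collect the classical local theory (cf.~\cite{BE,Ecalle,Milnor}), which
applies to every holomorphic germ \eqref{eq:germ}. Put $Z=-1/(Naz^N)$ and let
$r$ be large. The $N$ components of $\{z: |\arg(Z-r)|<3\pi/4\}$ are the
attracting petals $P_j\subset B_j$. The $N$ components of
$\{z: |\arg(-Z-r)|<3\pi/4\}$ are the repelling petals $Q_j$. We number them so
that $P_1,Q_1,P_2,\dots,Q_N$ follow each other anticlockwise, and set
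$P_{N+1}=P_1$, $B_{N+1}=B_1$. Then $Q_j$ overlaps $P_j$ around
$\arg Z=-\pi/2$, and $P_{j+1}$ around $\arg Z=\pi/2$.
\begin{description}
\item[(F1)] $P_j$ is invariant under $f$, and $Q_j$ under the local inverse of
  $f$; the corresponding orbits tend to $0$. Conversely, a forward
  (backward) orbit which tends to $0$ without meeting $0$ eventually stays in
  one of the $P_j$ (one of the $Q_j$).
\item[(F2)] There is a polynomial $A$ such that $A(1/z)\sim Z$ and such that, on
  each petal, Abel's equation $\phi(f(z))=\phi(z)+1$ has a univalent solution
  \begin{equation}\label{eq:fatou}
    \phi(z)=A(1/z)+\rho\log z+\text{const}+o(1),\qquad z\to0.
  \end{equation}
  This \emph{Fatou coordinate} is determined by the constant. Its image
  contains all large $w$ with $|\arg w|\leq2\pi/3$ for an attracting petal, and
  all large $w$ with $|\arg(-w)|\leq2\pi/3$ for a repelling one.
\end{description}
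For rational $f$, Abel's equation extends the Fatou coordinate of $P_j$ to a
holomorphic function $\phi_j\colon B_j\to\C$. The inverse $\psi_j$ of the Fatou
coordinate of $Q_j$ solves the parabolic form of Poincar\'e's equation
\begin{equation}\label{eq:poincare}
\psi(w+1)=f(\psi(w)),
\end{equation}
which extends it to a meromorphic function on $\C$. The symbol $\psi_j^{-1}$
always denotes the Fatou coordinate on $Q_j$.

\subsection{Contents}

In Section~\ref{sec:triangle} we use a Schwarz triangle function to construct
further solutions of \eqref{eq:poincare}. They are defined in half-planes and
take their values in the basins.

In Section~\ref{sec:lower} we compare these solutions with $\psi_j$. For a
non-exceptional fixed point whose basins are of type $m$ this gives
$\Re\rho\geq C_mN$, where
\begin{equation}\label{eq:Cm}
C_m=\frac1{2\pi^2}\left(2\frac{\Gamma'}{\Gamma}(1)
-\frac{\Gamma'}{\Gamma}\Big(\frac12-\frac1{2m}\Big)
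-\frac{\Gamma'}{\Gamma}\Big(\frac12+\frac1{2m}\Big)\right).
\end{equation}
For instance, $2\pi^2C_m$ equals $\log64$, $\log27$, $\log16$ for
$m=2,3,\infty$. In particular, the constant $1/\pi^2=0.1013\ldots$ in
\eqref{eq:BE} is replaced by
\begin{equation*}
C_\infty=\frac{2\log2}{\pi^2}=0.1404\ldots
\end{equation*}

Section~\ref{sec:sharp} shows that none of the constants $C_m$ can be increased,
either for $N=1$ or for $N=2$.

Section~\ref{sec:exceptional} concerns exceptional fixed points. For these the
new inequality is false, and we do not determine the best constant; it lies
between $1/\pi^2$ and $1/9$.

\section{Triangle functions and the Poincar\'e equation}\label{sec:triangle}

\subsection{Asymptotics of the triangle function}

Consider the hyperbolic triangle in $\HH$ with ideal vertices $i\infty$ and
$\frac12$, whose third vertex lies on the imaginary axis and has angle $\pi/m$.
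For $m=\infty$ the third vertex is $0$. Map this triangle conformally onto the
strip $0<\Re w<\frac12$, sending the three vertices to $i\infty$, $-i\infty$ and
$0$, respectively. Schwarz reflection extends the map to a holomorphic function
$p_m$ on $\HH$ with
\begin{equation*}
p_m(\tau+1)=p_m(\tau)+1.
\end{equation*}
For finite $m$ it is a branched covering of $\C$, with local degree $m$ at every
point over $\Z$ and local degree $1$ elsewhere. The function $p_\infty$ is the
universal covering of $\C\setminus\Z$; in terms of the modular function,
$\exp(2\pi ip_\infty(\tau))=\lambda(2\tau)$. In every case $p_m(\tau)-\tau$ has a
finite limit as $\Im\tau\to\infty$.

\begin{lemma}\label{lem:p}
We have $p_m(\tau)=\tau-i\pi C_m+o(1)$ as $\Im\tau\to\infty$.
\end{lemma}

\begin{proof}
The function $x=\exp(2\pi ip_m(\tau))$ maps the triangle onto $\HH$ and its
vertices to $0,\infty,1$. By Schwarz's theory (cf.~\cite[Chapter~V]{Nehari}),
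$\tau(x)$ is a quotient of two solutions of the hypergeometric equation with
parameters $(\alpha,\alpha;1)$, where $\alpha=\frac12-\frac1{2m}$. On the
negative axis take the solutions
\begin{equation*}
y_0(x)={}_2F_1(\alpha,\alpha;1;x),\qquad
y_\infty(x)=(-x)^{-\alpha}y_0(1/x).
\end{equation*}
By \cite[15.3.13]{AS} and \eqref{eq:Cm},
\begin{equation*}
y_0(x)=\frac{(-x)^{-\alpha}}{\Gamma(\alpha)\Gamma(1-\alpha)}
\left(\log(-x)+2\pi^2C_m+o(1)\right),\qquad x\to-\infty.
\end{equation*}
Hence $y_\infty/y_0$ tends to $0$ as $x\to-\infty$. As $x\to0$ it is a non-zero
constant multiple of $\log(-x)-2\pi^2C_m+o(1)$, so it tends to $\infty$.

The function $\tau(x)-\frac12$ is a M\"obius transform of $y_\infty/y_0$ with the
same two limits, and is therefore a constant multiple of it. On the negative
axis $\log(-x)=2\pi i(p_m(\tau)-\frac12)$. Since $p_m(\tau)-\tau$ stays bounded
as $x\to0$, the multiple is determined, and
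\begin{equation*}
2\pi i\left(\tau-\tfrac12\right)
=2\pi i\left(p_m(\tau)-\tfrac12\right)-2\pi^2C_m+o(1).\qedhere
\end{equation*}
\end{proof}

\subsection{Solutions with values in a basin}

We shall use the following form of the monodromy theorem twice. Let
$\Pi\colon X\to Y$ be a branched covering of Riemann surfaces, and let $g$ be a
non-constant holomorphic map from a simply connected domain $D$ to $Y$. Suppose
that, for each $\tau\in D$, the local degree of $g$ at $\tau$ is a multiple of
the local degree of $\Pi$ at every point over $g(\tau)$. Then every germ
$\tilde g$ with $\Pi\circ\tilde g=g$ extends holomorphically to $D$.

Let $B_j$ be of type $m_j$ for $j=1,\dots,N$, and put $m_{N+1}=m_1$. We normalise
$\phi_j$ so that it vanishes at one critical point of $f$ in $B_j$. It then takes
integer values on the grand orbit of this point in $B_j$, and in particular at
all critical values of the maps $f^n|B_j$.

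Continue $\log z$ anticlockwise through $P_1,Q_1,\dots,Q_N,P_{N+1}$, and let
$a_j$ and $b_j$ be the constants in \eqref{eq:fatou} for $\phi_j$ and
$\psi_j^{-1}$. As $\phi_{N+1}=\phi_1$, we have
\begin{equation}\label{eq:monodromy}
a_1-a_{N+1}=2\pi i\rho.
\end{equation}

\begin{theorem}\label{thm:s}
For each $j$ there are holomorphic functions $s^\pm\colon\pm\HH\to\C$ with
$s^\pm(\tau+1)=s^\pm(\tau)+1$ such that
\begin{equation}\label{eq:values}
\psi_j(s^+(\HH))\subset B_{j+1},\qquad \psi_j(s^-(-\HH))\subset B_j,
\end{equation}
and
\begin{equation}\label{eq:s-asymp}
\begin{aligned}
s^+(\tau)&=\tau-i\pi C_{m_{j+1}}+b_j-a_{j+1}+o(1),&&\Im\tau\to+\infty,\\
s^-(\tau)&=\tau+i\pi C_{m_j}+b_j-a_j+o(1),&&\Im\tau\to-\infty.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
We construct $s^+$. The construction of $s^-$ is the same, with $B_j$ and the
function $\overline{p_{m_j}(\bar\tau)}$. Write $B=B_{j+1}$, $m=m_{j+1}$,
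$p=p_m$, and let $\chi$ be the inverse of $\phi_{j+1}|P_{j+1}$. For large $T$ the
function $q=\chi\circ p$ is defined in the sector
\begin{equation*}
S=\{\tau: |\tau|>T,\ |\arg\tau-\pi/2|<\pi/8\}
\end{equation*}
and takes its values in $P_{j+1}\cap Q_j$.

We first continue $q$ to $\HH$. Let $D$ be a disc, compactly contained in $\HH$,
which contains a chosen base point of $S$. For large $n$ the function
$g=\chi(p+n)$ is defined on $D$, and $f^n\circ q=g$ near the base point. Suppose
that $g(\tau)$ is a critical value of $f^n|B$. Then $p(\tau)\in\Z$. This is
impossible if $m=\infty$; otherwise $g$ has local degree $m$ at $\tau$. Since $B$
is of type $m$, the monodromy theorem applies to the proper map
$f^n\colon B\to B$ and continues $q$ to $D$. Exhausting $\HH$ by such discs and
using the identity theorem, we obtain
\begin{equation}\label{eq:q}
q\colon\HH\to B,\qquad q(\tau+1)=f(q(\tau)).
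\end{equation}

On $S$ put $s_0=\psi_j^{-1}\circ q$. The function $s_0(\tau)-\tau$ has period
$1$, so $s_0$ extends to a half-plane $\Im\tau>T'$. There $q=\psi_j\circ s_0$ by
the identity theorem. Hence, for $\Im\tau>T'$, the points
$q(\tau-n)=\psi_j(s_0(\tau)-n)$ eventually lie in $Q_j$ and tend to $0$. The
functions $q(\cdot-n)$ omit the Julia set, so they form a normal family. It
follows that they tend to $0$ locally uniformly on all of $\HH$.

By \eqref{eq:q} and (F1), $\HH$ is the disjoint union of the sets
\begin{equation*}
\Omega_k=\{\tau: q(\tau-n)\in Q_k\text{ for all large }n\},\qquad k=1,\dots,N.
\end{equation*}
These sets are open. Indeed, near any given point and for all $n$ beyond a fixed
index, $q(\tau-n-1)$ is the image of $q(\tau-n)$ under the local inverse of $f$,
and this inverse preserves the open set $Q_k$. Therefore $\Omega_j=\HH$, and
\begin{equation*}
s^+(\tau)=\psi_j^{-1}(q(\tau-n))+n\qquad(n\text{ large})
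\end{equation*}
defines a holomorphic function on $\HH$. It extends $s_0$, commutes with
$\tau\mapsto\tau+1$, and satisfies $\psi_j\circ s^+=q$. This gives
\eqref{eq:values}.

Finally, $\psi_j^{-1}-\phi_{j+1}\to b_j-a_{j+1}$ in the overlap of the two petals
around $\arg Z=\pi/2$. Together with Lemma~\ref{lem:p} this gives
\eqref{eq:s-asymp}.
\end{proof}

\section{Lower bounds for the iterative residue}\label{sec:lower}

\begin{theorem}\label{thm:main}
Let $f$ be a rational function with a non-exceptional fixed point
\eqref{eq:germ}, and let $B_j$ be of type $m_j$ for $j=1,\dots,N$. Then
\begin{equation*}
\Re\rho\geq\sum_{j=1}^NC_{m_j}.
\end{equation*}
In particular, if the critical points in the immediate basins form only $N$
grand orbits, then
\begin{equation}\label{eq:main}
\Re\rho\geq\frac{2\log2}{\pi^2}\,N.
\end{equation}
\end{theorem}

\begin{remark}
Estimating an invariant of a fixed point by fitting disjoint domains into the
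space of nearby orbits is the method of the Pommerenke--Levin--Yoccoz
inequalities; for the parabolic case compare \cite{Bergweiler,BE}. The number
$16$ in $C_\infty$ is the one in the classical Hurwitz--Carath\'eodory covering
theorem, which also rests on subordination to the modular function.
\end{remark}

The proof needs a version of Lavrentiev's inequality for functions which need
not be univalent. The inequality itself \cite{Lavrentiev} states that
$|F'(0)\,(1/G)'(0)|\leq1$ if $F$ and $G$ map $\D$ conformally onto disjoint
domains with $F(0)=0$ and $G(0)=\infty$.

\begin{lemma}\label{lem:lavrentiev}
Let $s^\pm\colon\pm\HH\to\C$ be holomorphic, with
$s^\pm(\tau+1)=s^\pm(\tau)+1$ and $s^\pm(\tau)-\tau\to\beta^\pm$ as
$\Im\tau\to\pm\infty$. If the images of $s^+$ and $s^-$ are disjoint, then
$\Im\beta^+\geq\Im\beta^-$.
\end{lemma}

\begin{proof}
The relations $\sigma^\pm(e^{\pm2\pi i\tau})=e^{2\pi is^\pm(\tau)}$ define
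meromorphic functions on $\D$ with $\sigma^+(0)=0$, $\sigma^-(0)=\infty$ and
\begin{equation*}
|(\sigma^+)'(0)\,(1/\sigma^-)'(0)|=e^{2\pi(\Im\beta^--\Im\beta^+)}.
\end{equation*}
Their images are disjoint, because the images of $s^\pm$ are disjoint and
invariant under integer translations. For $t<1$ the images of $|u|\leq t$ are
disjoint continua, so a Jordan curve separates them. Let $F$ and $G$ be Riemann
maps onto its two sides with $F(0)=0$, $G(0)=\infty$. The Schwarz lemma and
Lavrentiev's inequality give
\begin{equation*}
t^2|(\sigma^+)'(0)\,(1/\sigma^-)'(0)|\leq|F'(0)\,(1/G)'(0)|\leq1.
\end{equation*}
Now let $t\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that, for each $j$, the functions $s^\pm$ of Theorem~\ref{thm:s} have
disjoint images. For $N\geq2$ this follows from \eqref{eq:values}, as
$B_j\cap B_{j+1}=\emptyset$.

Let $N=1$ and suppose that the images meet. Their union $U$ is then a domain,
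invariant under integer translations, with $\psi_1(U)\subset B_1$. By
\eqref{eq:s-asymp} it contains $\{|\Im w|\geq T\}$ for some $T$. Choose a path
$\gamma$ in $U$ from $iT$ to $-iT$. For large $n$ let $\gamma_n\subset U$ consist
of the polygonal line through $in$, $-n+in$, $-n+iT$, the path $\gamma-n$, and
the polygonal line through $-n-iT$, $-n-in$, $-in$.

The path $\psi_1(\gamma_n)$ lies in $B_1\cap Q_1$. By \eqref{eq:fatou}, in the
coordinate $Z$ it stays within $o(n)$ of $\gamma_n$. Its end points can therefore
be joined in $P_1$ by a path within $o(n)$ of the right half of the circle
$|Z|=n$. We obtain closed curves in $B_1$ which wind once around $0$ and shrink
to $0$ as $n\to\infty$. Thus $\{0\}$ is a component of
$\C_\infty\setminus B_1$, contrary to the hypothesis. The claim is proved.

Lemma~\ref{lem:lavrentiev} and \eqref{eq:s-asymp} now yield
\begin{equation*}
\Im(a_j-a_{j+1})\geq\pi\left(C_{m_j}+C_{m_{j+1}}\right),\qquad j=1,\dots,N.
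\end{equation*}
Adding these inequalities and using \eqref{eq:monodromy}, we get
$2\pi\Re\rho\geq2\pi\sum_jC_{m_j}$.
\end{proof}

\begin{corollary}
Let $z_0$ be a periodic point of period $n$ of a rational function $f$ of degree
at least $2$, whose multiplier is a primitive $k$-th root of unity. Let $\nu k$
be the number of attracting petals of $g=f^{nk}$ at $z_0$. Assume that $k\geq2$
or that $f$ is a polynomial. If
\begin{equation*}
\Re\rho(g)<\frac{2\log2}{\pi^2}\,\nu k,
\end{equation*}
then the immediate basin of the cycle contains critical points of $f$ from at
least $\nu+1$ grand orbits.
\end{corollary}

\begin{proof}
The immediate basin consists of $\nu$ cycles of Fatou components, each of period
$nk$ and each containing a critical point. If the conclusion fails, each of these
cycles carries exactly one critical grand orbit. Two critical points $x,y$ of $g$
in the same component then satisfy $f^s(x)=f^t(y)$ for some $s,t$, and
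necessarily $s\equiv t\pmod{nk}$. So $x$ and $y$ lie in one grand orbit of $g$.
As $z_0$ is not exceptional for $g$, this contradicts \eqref{eq:main}.
\end{proof}

\section{Real Julia sets and sharpness of the bounds}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $m\in\{2,3,\dots,\infty\}$, $N\in\{1,2\}$ and $\varepsilon>0$. There is a
rational function with a multiple fixed point whose $N$ immediate basins are
simply connected and of type $m$, and for which $\Re\rho<C_mN+\varepsilon$.
\end{theorem}

Thus $2\log2/\pi^2$ is the largest constant that can replace $1/\pi^2$ in
\eqref{eq:BE}, read as a non-strict inequality, for all $N\geq2$. We do not claim
that it is optimal for each fixed $N\geq3$.

In this section the fixed point is at $\infty$ and $m$ is fixed. When $m=\infty$,
the statement that the local degree at all points of some kind is a multiple of
$m$ means that there are no such points.

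\subsection{A compact class of functions}

Let $\M$ be the class of functions
\begin{equation}\label{eq:class}
f(z)=z-\int\frac{d\mu(x)}{z-x}=z-\frac{\mu_0}z-\frac{\mu_2}{z^3}-\cdots,
\end{equation}
where $\mu$ is an even positive measure on $[-1,1]$ of total mass
$\mu_0\in[\frac14,\frac12]$. These functions are odd and real, and they map $\HH$
into itself. The class is compact for locally uniform convergence on
$\C\setminus[-1,1]$. From
$1/f(1/u)=u+\mu_0u^3+(\mu_0^2+\mu_2)u^5+\cdots$ we see that $\infty$ is a fixed
point with $N=2$ and
\begin{equation}\label{eq:rho-M}
\rho(f)=\frac12-\frac{\mu_2}{\mu_0^2}.
\end{equation}
In particular $\rho$ is real and continuous on $\M$. The attracting petals lie
along the imaginary axis and the repelling petals along the real axis. Since
$\Im f(z)>\Im z$ on $\HH$, every orbit in $\HH$ tends to $\infty$, and hence
enters the upper attracting petal.

We single out the orbit
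\begin{equation*}
z_j=z_j(f)=f^{j-1}(i),\qquad j\geq1,
\end{equation*}
which lies on the imaginary axis. We say that $f$ has \emph{property $(R_j)$} if
its local degree is a multiple of $m$ at every solution $\zeta\in\HH$ of
$f(\zeta)=z_j$ other than $z_{j-1}$. For $j=1$ no solution is excluded.

\begin{lemma}\label{lem:upper}
If $f\in\M$ has property $(R_j)$ for all $j\geq1$, then $\rho(f)\leq2C_m$.
\end{lemma}

\begin{proof}
Substituting \eqref{eq:class} into Abel's equation shows that the polynomial part
of \eqref{eq:fatou} is $-z^2/(2\mu_0)$. On the upper attracting petal and on the
left repelling petal take the Fatou coordinates
\begin{equation*}
\phi(z)=-\frac{z^2}{2\mu_0}-\rho\log\frac zi+c+o(1),\qquad
\psi^{-1}(z)=-\frac{z^2}{2\mu_0}-\rho\log(-z)+o(1),
\end{equation*}
with principal logarithms and real $c$. By symmetry and the uniqueness in (F2),
$\phi$ is real on the imaginary axis and $\psi^{-1}$ commutes with complex
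conjugation. The function $\phi$ extends to $\HH$, and we choose $c$ so that
$\phi(z_j)=j-1$.

Being univalent, $\psi^{-1}$ maps the upper half of its petal into $\HH$ and the
lower half into $-\HH$. So \eqref{eq:poincare} extends $\psi$ to a map
$\HH\to\HH$. The function $h=\phi\circ\psi$ on $\HH$ commutes with $w\mapsto w+1$.
In the second quadrant $\log(z/i)-\log(-z)=i\pi/2$, whence
\begin{equation}\label{eq:h}
h(w)=w+c-\frac{i\pi\rho}2+o(1),\qquad\Im w\to\infty.
\end{equation}

Suppose that $h(w)\in\Z$. Since $\phi$ is injective on the attracting petal,
$\psi(w+n)$ is one of the points $z_j$ for all large $n$. For very negative $n$
it is not, because it lies in the repelling petal. Hence there is an $n$ such that
$\zeta=\psi(w+n)$ is not one of the $z_j$, whereas $f(\zeta)$ is. The local
degree of $f$ at $\zeta$ is a multiple of $m$. As
$h=\phi\circ f\circ\psi(\cdot+n)-n-1$, so is the local degree of $h$ at $w$.

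By the monodromy theorem, $h=p_m\circ t$ with a holomorphic map
$t\colon\HH\to\HH$. For large $\Im w$ we take $t=p_m^{-1}\circ h$, using the
inverse branch of $p_m$ at $i\infty$. Then $t(w+1)=t(w)+1$, and by
\eqref{eq:h} and Lemma~\ref{lem:p},
\begin{equation*}
\Im(t(w)-w)\to\pi C_m-\frac{\pi\rho}2.
\end{equation*}
The Schwarz lemma for the self-map $e^{2\pi iw}\mapsto e^{2\pi it(w)}$ of $\D$
shows that this limit is non-negative.
\end{proof}

\subsection{Rational functions with one critical grand orbit in each basin}

We describe branched coverings by plane trees, as is customary for polynomials
(cf.~\cite{LZ}). Their critical values are then adjusted by a fixed point
argument, in the spirit of Thurston's pull-back construction \cite{DH}.

Let $K,L\geq2$. We consider plane trees with vertices labelled $1,\dots,K$, in
which the labels of adjacent vertices differ by $1$. Around a vertex with label
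$j$, $1<j<K$, the labels $j-1$ and $j+1$ are required to alternate. The
\emph{order} of such a vertex is half its valency. The order of a vertex with
label $1$ or $K$ is its valency.

Let $T_{K,L}$ be the tree grown from a path with labels $1,2,\dots,K$, called the
\emph{spine}, by the following rule.
\begin{itemize}
\item The spine vertices with labels $2,\dots,K$ have order $1$.
\item All other vertices at distance at most $L$ from the spine have order $m$
  if $m<\infty$, and order $L$ if $m=\infty$.
\item The remaining vertices have order $1$.
\end{itemize}
This tree is finite, since beyond distance $L$ the labels along a branch are
monotone. The rule determines the plane tree and does not refer to the
orientation. Hence $T_{K,L}$ has a reflection symmetry fixing the spine.

\begin{lemma}\label{lem:rational}
There is a rational function $f=f_{K,L}\in\M$ with the following properties.
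\begin{enumerate}
\item Its critical values in $\HH$ are among $z_1,\dots,z_K$.
\item The preimage of the segment $[z_1,z_K]$ is the tree $T_{K,L}$. A vertex
  with label $j$ is mapped to $z_j$, with local degree equal to its order. For
  $j\geq2$ the spine vertex with label $j$ is $z_{j-1}$.
\item The immediate basins of $\infty$ are $\HH$ and $-\HH$, and both are of
  type $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=(y_1,\dots,y_K)$ with $1=y_1<\dots<y_K$. On a walk around $T_{K,L}$ the
labels run from $1$ up to $K$ and back to $1$, say $d$ times in all. Cut $\HH$
along $[i,iy_K]$, take the $d$-fold cyclic covering of the resulting annulus, and
glue its inner boundary to the tree along this walk, with the points over $iy_j$
going to the vertices with label $j$. We obtain a simply connected branched
covering of $\HH$ of degree $d\geq2$. Its local degree at a vertex is the order
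of that vertex, and it is unbranched elsewhere. The reflection $z\mapsto-\bar z$
lifts to an involution fixing the spine.

With the induced complex structure the covering surface is conformally $\HH$.
The covering thus becomes a proper self-map of $\HH$, that is, a real rational
function $f_y$ preserving both half-planes. The lift of the ray $[iy_K,i\infty)$
which starts at the end of the spine lands at a pole. We place this pole at
$\infty$ and use the remaining real affine freedom to achieve
$f_y(z)=z+\BigOh(1/z)$. The lifted involution fixes $\infty$, so it has the form
$z\mapsto b-\bar z$, and the normalisation forces $b=0$. Therefore $f_y$ has the
form \eqref{eq:class}, with an even positive measure $\mu$ of finite support.
The spine and the lifted ray form a ray $[i\eta,i\infty)$, which is mapped
homeomorphically onto $[i,i\infty)$. The only critical point on it is $i\eta$.

Next we check that $f_y\in\M$. The inverse branch along this ray continues to
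both quadrants of $\HH$, since they contain no critical values. There are no real
critical values either, so reflection gives a univalent inverse branch
\begin{equation*}
g_y(z)=z+\frac{\mu_0}z+\cdots\qquad\text{on }\C_\infty\setminus[-i,i].
\end{equation*}
Hence
\begin{equation*}
2g_y\left(\frac{u-u^{-1}}2\right)=u+\frac{4\mu_0-1}u+\cdots
\end{equation*}
is univalent in $|u|>1$. For a univalent function $u+c_1/u+\cdots$ in $|u|>1$ one
has $|c_1|\leq1$, and all omitted values have modulus at most $2$
(cf.~\cite[Chapter~1]{PommerenkeBook}). It follows that $\mu_0\leq\frac12$ and
that the image of $g_y$ contains $\{|z|>1\}$. The finite poles of $f_y$ are
omitted by $g_y$, so $\mu$ is supported in $[-1,1]$.

For the lower bound on $\mu_0$ write $f_y(it)=iF_y(t)$, where
\begin{equation*}
F_y(t)=t+t\int\frac{d\mu(x)}{x^2+t^2}\leq t+\frac{\mu_0}t.
\end{equation*}
The equation $f_y'(i\eta)=0$ gives $1\leq\mu_0/\eta^2$. As $F_y$ increases on
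$[\eta,\infty)$, we get $1=F_y(\eta)\leq F_y(\sqrt{\mu_0})\leq2\sqrt{\mu_0}$.
Thus $\mu_0\geq\frac14$ and $f_y\in\M$. In particular
\begin{equation}\label{eq:step}
\frac1{8t}\leq F_y(t)-t\leq\frac12\qquad\text{for }t\geq1.
\end{equation}

The function $f_y$ depends continuously on $y$. To see this, let $y'\to y$ and
choose quasiconformal self-maps $\omega$ of $\HH$ which carry the marked segment
for $y$ to that for $y'$, are the identity outside a fixed compact set, and have
dilatation tending to $1$. They lift to maps $\tilde\omega$ of the same
dilatation with $f_{y'}\circ\tilde\omega=\omega\circ f_y$. Extend $\tilde\omega$
by reflection. On a fixed neighbourhood of $\infty$ it equals
$g_{y'}\circ f_y=z+\BigOh(1/z)$. By compactness of normalised quasiconformal
maps, $\tilde\omega$ tends to the identity, and so $f_{y'}\to f_y$.

By \eqref{eq:step}, the continuous map
$y\mapsto(1,F_y(1),\dots,F_y^{K-1}(1))$ sends the compact convex set
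\begin{equation*}
\left\{y: y_1=1,\ \frac1{8K}\leq y_{j+1}-y_j\leq\frac12\text{ for }1\leq j<K\right\}
\end{equation*}
into itself. Brouwer's theorem provides a fixed point $y$. For $f=f_y$ we then
have $iy_j=z_j$, which gives 1. Since $\eta<F_y(\eta)=1$, all points $z_j$ lie on
$(i\eta,i\infty)$, where $f$ is injective. This completes the proof of 2.

The two half-planes are attracted to $\infty$ through different petals, so they
are the immediate basins. By 1, the critical points in $\HH$ lie in one grand
orbit. No $z_j$ is critical, so an orbit in $\HH$ passes through at most one
critical point. For finite $m$ every critical point has local degree $m$. Hence
$\HH$ is of type $m$, and by symmetry so is $-\HH$.
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}\label{lem:limit}
Fix $K$, and let $f\in\M$ be the limit of $f_L=f_{K,L}$ along a sequence
$L\to\infty$. Then $f$ has property $(R_j)$ for $1\leq j\leq K$.
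\end{lemma}

\begin{proof}
Note that $z_j(f_L)\to z_j=z_j(f)$. Let $f(\zeta)=z_j$, where $\zeta\in\HH$ and,
if $j\geq2$, $\zeta\neq z_{j-1}$. Let $k$ be the local degree of $f$ at $\zeta$.
Take a small disc $\Delta$ around $z_j$, and a point $\zeta'$ close to $\zeta$
with $f(\zeta')\in\Delta\setminus i\R$.

For large $L$, the component $\Delta_L$ of $f_L^{-1}(\Delta)$ containing $\zeta$
is a small simply connected domain. It contains $\zeta'$ and is mapped onto
$\Delta$ with degree $k$. The only possible critical value in $\Delta$ is
$z_j(f_L)$. Hence $\Delta_L$ contains exactly one vertex $v_L$ of the tree, and
$v_L$ has order $k$. It is not a spine vertex with label at least $2$, since
$\Delta_L$ stays away from $z_{j-1}$.

We show that the distance of $v_L$ from the spine is bounded. Call a component of
the preimage under $f_L$ of an open quadrant of $\HH$ a \emph{cell}. Each cell is
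mapped homeomorphically onto its quadrant, and the vertices on its boundary form
a path in the tree with labels $1,\dots,K$. Two cells with a common boundary arc
in $\HH$ share a vertex. The vertex $v_L$ lies on the boundary of the cell of
$\zeta'$. Fix a point $\zeta_0$ of large modulus with $\arg\zeta_0=\pi/4$. It lies
in the image of the inverse branch $g_y$, so its cell is bounded by the spine for
every $L$.

Join $\zeta_0$ to $\zeta'$ by a smooth path in $\HH$ whose image under $f$ avoids
$z_1,\dots,z_K$ and crosses $i\R$ transversally, say $M$ times. For large $L$ its
image under $f_L$ avoids the points $z_1(f_L),\dots,z_K(f_L)$ and also crosses
$i\R$ exactly $M$ times. Thus the path runs through a chain of $M+1$ adjacent
cells, and $v_L$ has distance at most $(M+1)K$ from the spine.

For large $L$ the definition of $T_{K,L}$ now gives $k=m$ if $m$ is finite. If
$m=\infty$ it gives $k=L$ for all large $L$ in the sequence, which is absurd, so
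$\zeta$ does not exist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By compactness of $\M$, for each $K$ there is a limit $f^{(K)}$ as in
Lemma~\ref{lem:limit}, and a subsequence of $(f^{(K)})$ converges to some
$f^*\in\M$. Let $f^*(\zeta)=z_j(f^*)$ with $\zeta\in\HH$ and, if $j\geq2$,
$\zeta\neq z_{j-1}(f^*)$. By Hurwitz's theorem, the local degree of $f^*$ at
$\zeta$ is, for large $K$ in the subsequence, the sum of the local degrees of
$f^{(K)}$ at the solutions of $f^{(K)}(z)=z_j(f^{(K)})$ near $\zeta$. Hence $f^*$
has property $(R_j)$ for every $j$, and $\rho(f^*)\leq2C_m$ by
Lemma~\ref{lem:upper}.

The function $f^*$ lies in the closure of the set of all $f_{K,L}$, and $\rho$ is
continuous on $\M$. So $\rho(f_{K,L})<2C_m+\varepsilon$ for suitable $K$ and $L$.
By Lemma~\ref{lem:rational} this settles the case $N=2$.

For $N=1$ we use that $f=f_{K,L}$ is odd. There is a rational function $G$ with
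$G(z^2)=f(z)^2$, and
\begin{equation*}
G(u)=u-2\mu_0+\frac{\mu_0^2-2\mu_2}u+\cdots.
\end{equation*}
It has one petal at $\infty$, and by \eqref{eq:resit} and \eqref{eq:rho-M},
\begin{equation*}
\rho(G)=\frac{\mu_0^2-2\mu_2}{4\mu_0^2}=\frac{\rho(f)}2<C_m+\varepsilon.
\end{equation*}
The immediate basin is $\C\setminus[0,\infty)$. It is simply connected, and it is
of type $m$ because $z\mapsto z^2$ conjugates $f|\HH$ to the restriction of $G$
to it.
\end{proof}

\section{Exceptional fixed points}\label{sec:exceptional}

Exceptional fixed points were excluded only to make the images of $s^+$ and $s^-$
disjoint. The exclusion is necessary.

\begin{example}
For $d\geq2$ let
\begin{equation*}
f(z)=1+\frac{1-z^{-d}}d.
\end{equation*}
The critical points are $0$ and $\infty$, and $f(0)=\infty$, so they lie in one
grand orbit. At the fixed point $1$ we have
\begin{equation*}
f(1+u)=1+u-\frac{d+1}2u^2+\frac{(d+1)(d+2)}6u^3+\cdots,
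\end{equation*}
which gives $N=1$ and
\begin{equation*}
\rho=1-\frac{2(d+2)}{3(d+1)}=\frac{d-1}{3(d+1)}.
\end{equation*}
For $d=2$ this is $\frac19<C_\infty$. Thus \eqref{eq:main} fails, and by
Theorem~\ref{thm:main} the fixed point is exceptional.
\end{example}

Together with \eqref{eq:BE}, the example shows that the infimum of $\Re\rho$ over
exceptional fixed points with a basin of type $\infty$ lies in $[1/\pi^2,1/9]$.
We have not been able to find its value.

\begin{question}
Is this infimum equal to $1/9$?
\end{question}

\end{document}
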